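\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The far tails of the distribution of $L(1,\chi_d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $d\ne1$ be a fundamental discriminant and $\chi_d$ its Kronecker symbol. We ask how far into the tails the values $L(1,\chi_d)$, $|d|\le x$, continue to follow a random Euler product. Since there are about $x$ such discriminants, events of probability below $1/x$ cannot be seen. We show that the model gives the true order of magnitude of both tails down to probability $x^{-1/4}$ on the Generalized Riemann Hypothesis (GRH). Using the recently obtained zero-free half-plane in place of GRH, we reach probability $x^{-1/15}$. The best range in the literature for this family, which assumes GRH, stops before $x^{-0.000003}$.

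We first recall the background, writing $\log_j$ for the logarithm iterated $j$ times. Littlewood \cite{Li} deduced from GRH that $L(1,\chi_d)\le(2+o(1))e^\gamma\log_2|d|$, and Chowla \cite{Ch} exhibited values half this size. Chowla and Erd\H os \cite{CE} found that a limiting distribution exists, and Elliott \cite{El} studied it in detail. Montgomery and Vaughan \cite{MV} then made three conjectures on the tails, the first of which was proved by Granville and Soundararajan \cite{GS}. The second asserts that the number of $|d|\le x$ with $L(1,\chi_d)\ge e^\gamma(\log_2|d|+\log_3|d|)$ lies between two powers of $x$ with exponents in $(0,1)$. The third asserts that only finitely many $d$ remain if $\log_3|d|$ is multiplied by $1+\epsilon$. Each has a counterpart for small values.

The model of \cite{GS} is $L(1,X)=\prod_p(1-X(p)/p)^{-1}$. Here the $X(p)$ are independent, vanish with probability $1/(p+1)$, and are otherwise $\pm1$ with equal probability. Put
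\[
\Phi(\tau)=\Pb\big(L(1,X)>e^\gamma\tau\big),\qquad
\Psi(\tau)=\Pb\big(L(1,X)<\zeta(2)/(e^\gamma\tau)\big),
\]
and let $\Phi_x(\tau)$, $\Psi_x(\tau)$ be the corresponding proportions of the fundamental discriminants $|d|\le x$. By \cite[Proposition 1]{GS}, for fixed $c$ we have
\begin{equation}\label{model}
\Phi(\log_2x+\log_3x+c)=x^{-e^{c-C_1}+o(1)},\qquad
C_1=\int_0^\infty\big(\tanh a-\mathbf 1_{a>1}\big)\frac{da}a=0.8187\ldots,
\end{equation}
and likewise for $\Psi$. Thus a comparison can hold at most up to $c=C_1$, and the constant $c$ decides which power of $x$ is reached.

Theorem 1 of \cite{GS} gives $\Phi_x(\tau)=\Phi(\tau)(1+O((\log x)^{-5}+e^{\tau-R}))$ for $\tau\le R$. There $R=\log_2x-2\log_3x+\log_4x-20$, or $R=\log_2x-\log_3x-20$ on GRH. Theorem 4 of that paper estimates $\log\Phi_x(\tau)$ somewhat further out. Recently Dong and Wang \cite{DW} obtained the relative error $O(e^\tau/(\log x\log_3x))$ for $\tau\le\log_2x+\log_4x-12$. On GRH they obtained $O(e^\tau/(\log x\log_2x))$ for $\tau\le\log_2x+\log_3x-12$. For prime discriminants, again on GRH, Dong, Feng and Wang \cite{DFW} reached $\log_2x+\log_3x-\frac52$, which corresponds to probability $x^{-0.036\ldots}$. Values as large as $e^\gamma(\log_2x+\log_3x-0.33)$ are known to occur on GRH \cite[Theorem 5a]{GS}, but the counts given there and in \cite{DM} are lower bounds far below \eqref{model}.

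In all that follows $\theta\in[\frac12,1)$ is a number such that
\begin{equation}\label{H}
\text{no Dirichlet $L$-function of a real character, including $\zeta(s)$, vanishes in }\re s>\theta .
\end{equation}
GRH gives $\theta=\frac12$. By the main theorem of the preprint \cite{OAI} (see also \cite{Liu}), \eqref{H} holds with $\theta=\frac78$. The statements that we call unconditional rest on that theorem, and nothing else here depends on it.

\begin{theorem}\label{T1}
Let $x$ be large, and put $R(x)=\log_2x+\log_3x+\log(1-\theta)+\frac15$. Uniformly for $0<\tau\le R(x)$,
\[
\Phi_x(\tau)=\Phi(\tau)\Big(1+O\Big(\frac{e^\tau}{\log x\log_2x}\Big)\Big)
\qquad\text{and}\qquad \Phi_x(\tau)\asymp\Phi(\tau).
\]
The same is true with $\Psi$ in place of $\Phi$. In particular these estimates hold for $\tau\le\log_2x+\log_3x-1.88$ unconditionally, and for $\tau\le\log_2x+\log_3x-\frac12$ on GRH.
\end{theorem}

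At $\tau=R(x)$ the probability is $x^{-(0.538\ldots+o(1))(1-\theta)}$. Summing over dyadic ranges, we see that the count in the second Montgomery--Vaughan conjecture is $O(x^{14/15})$ unconditionally and $O(x^{3/4})$ on GRH.

Theorem \ref{T1} is the case $I=[-x,x]$, $b=1-\theta$ of the next result, which also covers a fixed sign, short intervals and prime conductors.

\begin{theorem}\label{T2}
Fix $0<b\le1-\theta$, and let $I\subset[-x,x]$ be an interval of length at least $x^{\theta+b}$. Let $\F$ be the set of fundamental discriminants in $I$. Then the estimates of Theorem \ref{T1} hold for the proportions taken in $\F$, uniformly for
\[
0<\tau\le\log_2x+\log_3x+\log b+\tfrac15 .
\]
They hold too if $\F$ consists only of those $d\in I$ for which $|d|$ is an odd prime, provided that the model is formed with $X(p)=\pm1$, each with probability $\frac12$.
\end{theorem}

The proof has two parts. The first is a formula for moments of very high order. Put $y=\log x\log_2x$ and $Y=(\log x)^{20/(1-\theta)}$. In the model, the $k$-th moment comes from sequences for which $X(p)$ has mean about $\tanh(k/p)$. Accordingly let $\G(k,\varepsilon)$ be the set of $d\in\F$ such that
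\begin{equation}\label{G}
\Big|\sum_{p\le v}\Big(\chi_d(p)-\tanh\frac kp\Big)\Big|\le\varepsilon\Big(1+\frac vy\Big)^{9/10}\log x
\qquad\text{for all integers }1\le v\le Y .
\end{equation}

\begin{theorem}\label{T3}
Let $\F$ be either family of Theorem \ref{T2}, and let $\varepsilon,\eta>0$ be fixed and small enough in terms of $\theta$ and $b$. Uniformly for real $k,t$ with $|k|\le0.54\,by$ and $|t|\le\eta y$,
\[
\frac1{|\F|}\sum_{d\in\G(k,\varepsilon)}L(1,\chi_d)^{k+it}
=\E\big(L(1,X)^{k+it}\big)+O\Big(\frac{\E(L(1,X)^k)}{(\log x)^{10}}\Big).
\]
\end{theorem}

To prove this we truncate the square root $L(1,\chi_d)^{s/2}$ and not $L(1,\chi_d)^s$ itself. The character sums then need only save the number of terms in the square root. On $\G(k,\varepsilon)$ the truncation is accurate for each individual $d$, because the omitted terms cancel. Limiting the number of terms and not their size is the idea behind the long resonators of Bondarenko and Seip \cite{BS}. Weighting a prime by the index of its block follows Dong and Wang \cite{DW}.

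The second part shows that almost all $d$ in the tail belong to $\G(k,\varepsilon)$ for the appropriate $k$. For this we bound the frequency of every possible pattern of biases of $\chi_d(p)$, including patterns too extreme to be counted accurately. The same argument gives an upper bound beyond the range of Theorem \ref{T2}.

\begin{theorem}\label{T4}
Let $\F$ be as in Theorem \ref{T2}, let $c$ be any fixed real number, and put $\tau=\log_2x+\log_3x+c$. The proportion of $d\in\F$ with $L(1,\chi_d)>e^\gamma\tau$ or $L(1,\chi_d)<\zeta(2)/(e^\gamma\tau)$ is at most $x^{-E(c)+o(1)}$, where
\[
E(c)=\inf_{0<\lambda<1}\Big(\lambda b+\exp\Big(c-C_1-\frac{2\lambda}{1-\lambda}\Big)\Big).
\]
\end{theorem}

Since $E(c)\to b$ as $c\to\infty$, at most $x^{\theta+o(1)}$ discriminants $|d|\le x$ pass the threshold of the third Montgomery--Vaughan conjecture.

The tool in the second part is the mean square of a product of Krawtchouk polynomials. It comes from the bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW} for binary codes, and has been used for tail estimates under limited independence \cite{BGP,DILV}. In the present subject, Dong, Yang, Zhao and Zhou have used the entropy function of that bound to get lower bounds, on GRH, for the frequency of large values of $L(\sigma,\chi_d)$; see the account in \cite[\S2]{DFW}. The passage from moments to tails by Esseen's inequality for a tilted law is a device of Mine; see \cite[\S1.3]{DW}.

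One would like to prove that $\Phi_x(\tau)\sim\Phi(\tau)$ for all $\tau\le\log_2x+\log_3x+C_1-\epsilon$, and we fall short of this in two ways. Theorem \ref{T1} is an asymptotic formula only when $R(x)-\tau\to\infty$; closer to the endpoint it determines the tails up to a bounded factor. Also, even on GRH, the range ends $1.32$ before the conjectured edge and about $\frac12$ before the second Montgomery--Vaughan conjecture, whose lower bound we do not obtain. Part of this gap is forced by the input. Lemma \ref{char} below would remain true if a proportion $x^{-b}$ of the characters were trivial, so it cannot determine a probability smaller than $x^{-b}$. Our range comes within $C_1-\frac15<0.62$ of that limit.

\section{Preliminaries on character sums}

From now on $\F$ is one of the families in Theorem \ref{T2}, and $X$ is its model, extended completely multiplicatively. We write $\Pb_\F$ and $\E_\F$ for proportions and means over $\F$. Put $N=\log x$, so that $y=N\log N$ and $Y\ge N^{40}$. Implied constants may depend on $\theta$ and $b$, and $x$ is large. Note that $\pi(uy)=(u+o(1))N$ for fixed $u>0$, and that $\pi(uy)\le2uN$ for all $u\ge1$.

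To treat both tails together, fix a sign $\sigma=\pm1$. Attach to $d$ the completely multiplicative function $\chi$ with $\chi(p)=\sigma\chi_d(p)$. Set
\[
\alpha_p=\frac12\log\frac{p+1}{p-1},\qquad \beta_p=-\frac12\log\Big(1-\frac1{p^2}\Big),\qquad
U(\chi)=\sum_p\big(\alpha_p\chi(p)+\sigma\beta_p\chi(p)^2\big),
\]
and let $U_Y$ be the same sum restricted to $p\le Y$. Then $U(\chi)=\sigma\log L(1,\chi_d)$, and by symmetry $U(X)$ has the law of $\sigma\log L(1,X)$. The two tail events are
\begin{equation}\label{event}
U>\gamma+\log\tau-c_\sigma,\qquad\text{where }c_1=0,\quad c_{-1}=\log\zeta(2).
\end{equation}

The next lemma lists classical consequences of \eqref{H}. The proofs for $\theta=\frac12$ are in \cite[\S\S18--20]{Da} and \cite[Theorem 14.2]{Ti}, and they apply with $\theta$ in place of $\frac12$.

\begin{lemma}\label{classical}
Let $\psi$ be a real non-principal character modulo $q$. For $u\ge2$,
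\[
\sum_{p\le u}\psi(p)\ll u^\theta\log^2(qu),\qquad \pi(u)=\operatorname{li}u+O(u^\theta\log^2u).
\]
For each $\epsilon>0$ there is $\epsilon'>0$ such that $\log L(s,\psi)\ll_\epsilon(\log(q(|\im s|+2)))^{1-\epsilon'}$ in $\re s\ge\theta+\epsilon$. The same bound holds for $\log\zeta(s)$, with $q=1$, when $|\im s|\ge1$.
\end{lemma}

By partial summation, every $d\in\F$ satisfies
\begin{equation}\label{short}
U(\chi)=U_Y(\chi)+O(N^{-18}).
\end{equation}

By a \emph{polynomial} we mean a finite formal sum $P(\chi)=\sum_n a_n\chi(n)$ over integers with no prime factor above $Y$. Its norm is
\[
\|P\|=\sum_n|a_n|\varpi^{\omega(n)},\qquad \varpi=e^{1/\log N},
\]
where $\omega(n)$ counts the distinct primes dividing $n$. Clearly $|P(\chi)|\le\|P\|$ and $\|PQ\|\le\|P\|\|Q\|$.

\begin{lemma}\label{char}
Uniformly for all polynomials $P$, we have $|\E_\F P(\chi)-\E P(X)|\le x^{-b+o(1)}\|P\|$.
\end{lemma}

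\begin{proof}
It is enough to take $P=\chi(n)$. As $\E X(n)=0$ unless $n$ is a square, we may take $\sigma=1$. If $\omega(n)>N\log N$ then $\|P\|\ge x$, and there is nothing to prove. Otherwise we reduce every exponent in $n$ to $1$ or $2$, and then $\log n\ll N\log^2N$.

Consider first all fundamental discriminants. Those of a given sign are $\pm m$, $\pm4m$ or $\pm8m$, with $m$ odd and square-free and subject to a condition modulo $4$. Hence the sum of $\chi_d(n)$ over $0<\pm d\le u$, where $u\le x$, is a bounded combination of sums $\sum_{m\le u'}\mu^2(m)\psi(m)$, up to $O(1)$. Here $\psi$ is a real character modulo $4n$, which can be principal only if $n$ is a square. The generating series is $L(s,\psi)/L(2s,\psi^2)$. By Lemma \ref{classical} it is at most $x^{o(1)}$ in modulus for $\re s\ge\theta+\epsilon$, $|\im s|\le x$, away from $s=1$. For principal $\psi$ we use here that $\prod_{p\mid 2n}(1+p^{-1/2})\le\exp(O(\omega(2n)^{1/2}))$. Perron's formula now gives the residue at $s=1$ with an error $O(x^{\theta+2\epsilon})$. The total residue is $\frac3{\pi^2}u\,\E X(n)$, since the fundamental discriminants of one sign that are prime to $n$ have density $\frac3{\pi^2}\prod_{p\mid n}\frac p{p+1}$. We apply this at the endpoints of $I$ and divide by the case $n=1$.

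For prime discriminants $d=\pm q$, the sign is fixed by $q$ modulo $4$, and $\chi_d(n)=(\frac{4n}q)$. If $n$ is not a square, then $(\frac{4n}\cdot)$ and $(\frac{-4n}\cdot)$ are both non-principal. So Lemma \ref{classical} gives $\sum_{d\in\F}\chi_d(n)\ll x^{\theta+o(1)}$, and also $|\F|\gg x^{\theta+b}/N$. If $n$ is a square, then $\chi_d(n)=1$ with at most $\omega(n)$ exceptions.
\end{proof}

\section{Tilting the random Euler product}

Let $M(s)=\E e^{sU(X)}=\prod_pM_p(s)$ and $M_Y(s)=\prod_{p\le Y}M_p(s)$. With $\pi_p=\Pb(X(p)=0)\le1/(p+1)$ we have
\[
M_p(s)=\pi_p+(1-\pi_p)m_p(s),\qquad m_p(s)=e^{\sigma s\beta_p}\cosh(s\alpha_p).
\]
Expanding the factors with $p>Y$ shows that
\begin{equation}\label{MY}
M(s)=M_Y(s)(1+O(y^2/Y))\qquad\text{for }|s|\ll y .
\end{equation}
For $k\ge0$ let $\Pb_k$ be the law of $X$ weighted by $e^{kU(X)}/M(k)$. The $X(p)$ remain independent under $\Pb_k$. Let $u_k=M'(k)/M(k)$ and $v_k^2$ be the mean and variance of $U(X)$ under this law.

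\begin{lemma}\label{tilt}
{\rm(i)} For all $k\ge0$ and all $p$, $\E_kX(p)=\tanh(k/p)+O(1/(p+k))$.

{\rm(ii)} For large $k$,
\begin{align}
u_k&=\sum_p\Big(\alpha_p\tanh\frac kp+\sigma\beta_p\Big)+O\Big(\frac{\log k}k\Big)\label{uk1}\\
&=\log_2k+\gamma-c_\sigma+\frac{C_1}{\log k}+O\Big(\frac1{\log^2k}\Big).\label{uk2}
\end{align}

{\rm(iii)} Under $\Pb_k$ the variable $U(X)-u_k$ has a bounded density $f_k$. As $k\to\infty$ we have $v_k^2\asymp1/(k\log k)$, and $v_kf_k(v_kw)\to(2\pi)^{-1/2}e^{-w^2/2}$ uniformly in $w$.

{\rm(iv)} As $k\to\infty$,
\[
\Pb(U(X)>u_k)\asymp\frac{M(k)e^{-ku_k}}{kv_k}=\exp\Big(-(1+o(1))\frac k{\log k}\Big).
\]
\end{lemma}

\begin{proof}
Since $m_p(k)\ge\frac12(1+1/p)^k$, we have
\[
\Pb_k(X(p)=0)\ll p^{-1}e^{-k/(2p)}\ll1/(p+k).
\]
Given $X(p)\ne0$, its mean is $\tanh(k\alpha_p)=\tanh(k/p)+O(kp^{-3}e^{-2k/p})$. This proves (i) and \eqref{uk1}. Next, $\sum_p\beta_p=\frac12\log\zeta(2)$ and $\sum_p\beta_p(1-\tanh(k/p))\ll1/k$. So \eqref{uk2} follows from the estimate \cite[(3.1)]{GS}
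\[
\sum_p(\alpha_p+\beta_p)\tanh\frac kp=\log_2k+\gamma+\frac{C_1}{\log k}+O\Big(\frac1{\log^2k}\Big).
\]

Put $K=\max(2,k,|t|)$. For $2K<p\le4K$ both values $\pm1$ have $\Pb_k$-probability $\gg1$, so $|M_p(k+it)|\le M_p(k)\exp(-ct^2/p^2)$ with an absolute $c>0$. Hence
\begin{equation}\label{decay}
|M(k+it)|\le M(k)\exp\big(-c't^2/(K\log K)\big),
\end{equation}
and the density exists and is bounded. The same primes, with $t=0$, give $v_k^2\gg1/(k\log k)$ for large $k$. On the other hand $\Pb_k(X(p)\ne1)\ll e^{-k/(2p)}$. So for $j=2,3$ the $j$-th absolute central moments of the terms of $U(X)$ have sum
\[
\ll\sum_pp^{-j}e^{-k/(2p)}\ll k^{1-j}/\log k .
\]
This gives the order of $v_k$, and Lyapunov's theorem shows that $(U(X)-u_k)/v_k$ tends in law to a standard normal variable. By \eqref{decay} the characteristic functions converge in $L^1$, and Fourier inversion gives (iii).

Finally,
\begin{equation}\label{untilt}
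\Pb(U(X)>u_k)=M(k)e^{-ku_k}\int_0^\infty e^{-kw}f_k(w)\,dw ,
\end{equation}
and the integral is $\asymp1/(kv_k)$ by (iii), because $kv_k\to\infty$. Also $ku_k-\log M(k)=\int_0^k(u_k-u_j)\,dj\sim k/\log k$ by \eqref{uk2}.
\end{proof}

The function $u_k$ is continuous and strictly increasing. So for large $\tau$ the event \eqref{event} is $U>u_k$ for a unique $k$, and \eqref{uk2} gives
\begin{equation}\label{ktau}
k=e^{\tau-C_1}(1+O(1/\tau)).
\end{equation}

\section{Estimates for the frequency of biased characters}

We begin by showing that primes much larger than $y$ are very rarely biased.

\begin{lemma}\label{far}
Fix $0<\vartheta\le\frac18$. There are a constant $R_\vartheta$ and a set $\mathcal E_\vartheta\subset\F$ with $\Pb_\F(\mathcal E_\vartheta)\le x^{-b(1-3\vartheta)}$ such that, for $d\notin\mathcal E_\vartheta$,
\[
\Big|\sum_{p\le v}\chi(p)\Big|\le N(v/y)^{1-\vartheta}\qquad\text{for all integers $v$ with }R_\vartheta y\le v\le Y .
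\]
\end{lemma}

\begin{proof}
Put $V=v/y$, $Z=N^{-1}V^{\vartheta-1}\sum_{p\le v}\chi(p)$ and $h=\lceil bN/\log V\rceil$. Then $V^h=x^{b+o(1)}$. If $R_\vartheta$ is large, then $h\le N/2$ and $9^h\le x^{b\vartheta/2}$. We have $\|Z\|\le3V^\vartheta$. Also $\E(\sum_{p\le v}X(p))^{2h}\le(2h-1)!!\,\pi(v)^h\le(2hNV)^h$, so $\E Z(X)^{2h}\le V^{(2\vartheta-1)h}$. By Lemma \ref{char},
\[
\Pb_\F(|Z|>1)\le V^{(2\vartheta-1)h}+x^{-b+o(1)}9^hV^{2\vartheta h}\le x^{-b(1-5\vartheta/2)+o(1)} .
\]
There are at most $Y=x^{o(1)}$ values of $v$.
\end{proof}

For primes of size $y$ we need a family of functions that deform $\log\cosh a$. For $0\le\lambda<1$ put $\nu=(1-\lambda)/(1+\lambda)$, so that $(1+\lambda)(1+\nu)=2$. Let $K_\lambda$ be the even function given for $a\ge0$ by
\[
K_\lambda(a)=-\log(1-r^2)+(1+\lambda)\log(1+r^{1+\nu}),\qquad r=\tanh(a/2).
\]
Since $dr/da=(1-r^2)/2$, we find that
\begin{equation}\label{Kprime}
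K_\lambda'(a)=r+\frac{r^\nu(1-r^2)}{1+r^{1+\nu}}=\frac{r+r^\nu}{1+r^{1+\nu}}=\tanh(\artanh r+\artanh r^\nu).
\end{equation}
Thus $K_\lambda$ is convex, and $K_\lambda(a)\ge K_0(a)=\log\cosh a$. Let $K_\lambda^*(t)=\sup_a(at-K_\lambda(a))$.

\begin{lemma}\label{kraw}
Fix $0<\rho<1$, numbers $t_1,\dots,t_m\in[-1,1]$, and disjoint intervals $J_1,\dots,J_m\subset(0,\infty)$ of length $\Delta$. Let $\mathcal B_i$ be the set of primes with $p/y\in J_i$. Let $x\to\infty$ through some sequence, and let $\A\subset\F$ be sets on which the mean of $\chi(p)$ over $\mathcal B_i$ is $t_i+o(1)$, uniformly, for each $i$. Then $\Pb_\F(\A)\le x^{-E+o(1)}$, where
\[
E=\inf_{0<\lambda<1}\Big(\lambda b+\Delta\sum_iK_\lambda^*\big((1-\rho)t_i\big)\Big).
\]
\end{lemma}

\begin{proof}
Choose $d\in\F$ at random, and then choose independent signs $\varsigma_p$ with mean $(1-\rho)\chi(p)$, for $p\in\bigcup\mathcal B_i$. There are $O(N)$ such primes. So by Lemma \ref{char} every non-empty product of distinct $\varsigma_p$ has mean at most $x^{-b+o(1)}$ in modulus. Put $n_i=|\mathcal B_i|=(\Delta+o(1))N$. By Chebyshev's inequality and the pigeonhole principle, there are integers $n_i^\pm$ with
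\[
n_i^++n_i^-=n_i,\qquad (n_i^+-n_i^-)/n_i=(1-\rho)t_i+o(1),
\]
such that the event $\Omega$ that each $\mathcal B_i$ carries exactly $n_i^+$ plus signs has probability at least $x^{-o(1)}\Pb_\F(\A)$.

Fix $0<\lambda<1$. Consider one block, drop the index, and write $t=(1-\rho)t_i$. Suppose that $t>0$. On $\Omega$ the $j$-th elementary symmetric function of the signs in this block has the value $e_j$ given by
\[
G(z)=(1+z)^{n^+}(1-z)^{n^-}=\sum_je_jz^j .
\]
Let $a>0$ solve $K_\lambda'(a)=t$, and put $r=\tanh(a/2)$ and $q=r^{1+\nu}/(1+r^{1+\nu})$. By \eqref{Kprime},
\[
t>\frac{2r}{1+r^2},\qquad \frac{rG'(r)}{nG(r)}=\frac{r(t-r)}{1-r^2}+o(1)=q+o(1).
\]
On a circle $|z|=r'<1$, the function $\log|G(z)|$ is concave in $\re z$. Its derivative at $z=r'$ is non-negative when $n^+/(1+r')^2\ge n^-/(1-r')^2$, that is, when $(n^+-n^-)/n\ge2r'/(1+r'^2)$. So for $r'$ near $r$ the maximum of $|G|$ on this circle is $G(r')$. Cauchy's estimate with $r'=re^{\pm w}$, for a small fixed $w>0$, gives
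\[
|e_j|r^j\le G(r)\exp\big(-w|j-qn|+O(w^2n)+o(n)\big).
\]
Hence the terms with $|j-qn|>w^{1/2}n$ contribute $o(G(r))$ to $G(r)=\sum e_jr^j$. As $w$ is arbitrarily small, there is $j=(q+o(1))n$ with $|e_j|r^j\ge G(r)/(2n+2)$.

Let $H(q)=-q\log q-(1-q)\log(1-q)$. From the definition of $q$,
\[
(1+\lambda)H(q)=-2q\log r+(1+\lambda)\log(1+r^{1+\nu}).
\]
Moreover $n^{-1}\log G(r)^2=at+\log(1-r^2)+o(1)$ and $at-K_\lambda(a)=K^*_\lambda(t)$. Therefore
\begin{equation}\label{ej}
e_j^2\ge\exp\big(n(K_\lambda^*(t)+(1+\lambda)H(q)+o(1))\big),\qquad
\binom nj=\exp\big(n(H(q)+o(1))\big).
\end{equation}
For $t<0$ we obtain \eqref{ej} by reversing the signs. For $t=0$ it holds with $j=q=0$.

Now multiply the chosen symmetric functions over all blocks. The product is a sum of $x^{h+o(1)}$ distinct monomials in the signs, where $h=h(\lambda)=\Delta\sum_iH(q_i)$. Its mean square is thus at most $x^{h+o(1)}+x^{2h-b+o(1)}$. Comparing with \eqref{ej}, we get
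\begin{equation}\label{Omega}
\Pb(\Omega)\le x^{\max(0,h-b)-\lambda h-\Delta\sum_iK_\lambda^*((1-\rho)t_i)+o(1)}.
\end{equation}
The function $h(\lambda)$ is continuous on $(0,1)$. It tends to $0$ as $\lambda\to1$, because $r^\nu\le1-\rho$ by \eqref{Kprime}. If $h(\lambda)=b$ for some $\lambda$, then \eqref{Omega} proves the lemma. If not, then $h(\lambda)<b$ throughout, so $\Pb(\Omega)\le x^{-E+\lambda b+o(1)}$ for every $\lambda$, and we let $\lambda\to0$.
\end{proof}

The loss incurred in passing from $K_0$ to $K_\lambda$ is measured by
\[
D(\lambda)=\int_0^\infty\big(K_\lambda'(a)-\tanh a\big)\frac{da}a\ge0 .
\]

\begin{lemma}\label{D}
For $0<\lambda<1$ we have $D(\lambda)\le2\lambda/(1-\lambda)$ and $e^{-D(\lambda)}\ge1-1.85\lambda$. Further, if $\kappa>0$ and $\kappa_\lambda=\kappa e^{-D(\lambda)}$, then for $0<\rho<1$
\begin{equation}\label{legendre}
\int_\rho^{1/\rho}\Big(\frac{\kappa_\lambda}u\tanh\frac\kappa u-K_\lambda\Big(\frac{\kappa_\lambda}u\Big)\Big)du\ge\kappa_\lambda-(1+\kappa^2)\rho .
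\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Kprime} and the substitution $a=2\artanh r$,
\[
D(\lambda)=\int_0^1\frac{(r^\nu-r)\,dr}{(1+r^{1+\nu})(1+r^2)\artanh r}\le\int_0^1\frac{r^{\nu-1}-1}{(1+r^2)^2}\,dr .
\]
This is at most $1/\nu-1=2\lambda/(1-\lambda)$. Next, $(1+w)^2(1-\frac32w+w^2)=1+\frac12w(1-w)^2+w^4\ge1$ for $w\ge0$. Taking $w=r^2$, we obtain
\[
D(\lambda)\le\frac{2\lambda}{1-\lambda}-\frac\lambda{3+\lambda}+\frac{2\lambda}{25+15\lambda}
\le\frac{131}{75}\lambda+\frac{19}9\lambda^2+2\sum_{j\ge3}\lambda^j .
\]
We may assume that $1.85\lambda<1$. The coefficients $1.85^j/j$ in the series for $-\log(1-1.85\lambda)$ exceed $2$ for $j\ge3$, and the fourth exceeds $2.92$. Hence
\[
-\log(1-1.85\lambda)-D(\lambda)\ge\lambda(0.1033-0.4\lambda+0.92\lambda^3).
\]
The cubic is least at $\lambda=\sqrt{10/69}<0.381$, where it equals $0.1033-\frac4{15}\lambda>0$. This proves the second assertion.

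Integration by parts shows that the integrand in \eqref{legendre} has integral over $(\rho,\infty)$ equal to
\[
\kappa_\lambda\Big(\int_0^{\kappa/\rho}\tanh a\,\frac{da}a-\int_0^{\kappa_\lambda/\rho}K_\lambda'(a)\frac{da}a+\frac{K_\lambda(\kappa_\lambda/\rho)}{\kappa_\lambda/\rho}\Big).
\]
As $\rho\to0$ this tends to $\kappa_\lambda(\log(\kappa/\kappa_\lambda)-D(\lambda)+1)=\kappa_\lambda$. Since $K_\lambda(a)\ge\max(0,a-\log2)$, the integrand is at most $\min(1,\kappa^2/u^2)$, and \eqref{legendre} follows.
\end{proof}

\section{Moments of high order: Proof of Theorem \ref{T3}}

The sign $\sigma$ allows us to assume that $k\ge0$. We then write $\G(k,\varepsilon)$, or simply $\G$, for the set defined by \eqref{G} with $\chi$ in place of $\chi_d$. Put $\kappa_*=0.54b$ and $T=\eta y$. Let $s=k+it$ with $0\le k\le\kappa_*y$ and $|t|\le T$. In Lemmas \ref{norm} and \ref{approx} the implied constants do not depend on $\varepsilon,\eta\in(0,1)$.

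Put $y_0=\frac34\kappa_*y$. For $j\ge1$ let $\mathcal P_j$ be the set of primes $p\le Y$ in $(2^{j-1}y_0,2^jy_0]$. Define $\ell(p)=j$ for $p\in\mathcal P_j$ and $\ell(p)=0$ for $p\le y_0$, and set $\ell(n)=\sum_{p\mid n}\ell(p)$. The prime number theorem gives, uniformly in $j$,
\begin{equation}\label{PNT}
|\mathcal P_j|\le(\tfrac34+o(1))2^{j-1}\kappa_*N,\qquad
\sum_{p\in\mathcal P_j}\frac{(\kappa_*y)^2}{4p^2}\le(\tfrac13+o(1))2^{-j}\kappa_*N .
\end{equation}
Let
\[
A_p(s)=e^{\sigma s\beta_p/2}\cosh(s\alpha_p/2),\qquad B_p(s)=e^{\sigma s\beta_p/2}\sinh(s\alpha_p/2).
\]
Then
\[
g(\chi):=e^{sU_Y(\chi)/2}=\prod_{p\le Y}\big(1+(A_p(s)-1)\chi(p)^2+B_p(s)\chi(p)\big)=\sum_ng_n(\chi).
\]
Here $n$ runs over the square-free products of primes up to $Y$, and
\[
g_n(\chi)=\prod_{p\mid n}B_p(s)\chi(p)\prod_{p\le Y,\ p\nmid n}\big(1+(A_p(s)-1)\chi(p)^2\big).
\]
We shall replace $g$ by the polynomial
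\[
W(\chi)=\sum_{\ell(n)\le\ell_0}g_n(\chi),\qquad \ell_0=0.68\,\kappa_*N .
\]

\begin{lemma}\label{norm}
If $\eta$ is small enough, then $\|W\|^2\le x^{0.995b}M_Y(k)$.
\end{lemma}

\begin{proof}
By Rankin's trick and \eqref{PNT}, the number of $n$ with $\ell(n)\le\ell_0$ is at most
\[
4^{\ell_0}\prod_{p\le Y}(1+4^{-\ell(p)})\le\exp\Big(\big(0.68\log4+\tfrac34(\log2+\tfrac12)+o(1)\big)\kappa_*N\Big)\le x^{0.993b}.
\]
So by Cauchy's inequality
\begin{equation}\label{CS}
\|W\|^2\le x^{0.993b}\prod_{p\le Y}\Big((1+\varpi|A_p(s)-1|)^2+\varpi^2|B_p(s)|^2\Big).
\end{equation}
Now $A_p(k)$ is the mean of the two numbers $(1\pm1/p)^{-\sigma k/2}$. It is at least $1$ by convexity unless $0<-\sigma k/2<1$, and it is always at least $1-p^{-2}$. We have $|A_p(s)|\le A_p(k)$ and $|B_p(s)|\le A_p(k)\min(1,|s|\alpha_p/2)$. Since $2A_p'=\sigma\beta_pA_p+\alpha_pB_p$, it follows that
\[
A_p(s)-A_p(k)\ll A_p(k)\min(1,Ty/p^2).
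\]
We also have $A_p(s)-1\ll A_p(k)\min(1,y^2/p^2)$ and $|B_p(s)|^2\le B_p(k)^2+A_p(k)^2\sin^2(t\alpha_p/2)$. Hence the factor at $p$ in \eqref{CS} is at most
\[
\big(A_p(k)^2+B_p(k)^2\big)\Big(1+O\Big(\frac1{p^2}+\min\Big(1,\frac{Ty}{p^2}\Big)+\frac1{\log N}\min\Big(1,\frac{y^2}{p^2}\Big)\Big)\Big).
\]
The first factor equals $m_p(k)\le(1+1/p)M_p(k)$. The error terms sum to $O(\eta^{1/2}N)+o(N)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{approx}
Let $\delta_0=\kappa_*/(3\cdot10^5)$. If $\varepsilon$ and $\eta$ are small enough, then
\[
\E|g(X)-W(X)|^2\le x^{-2\delta_0}M_Y(k),
\]
and $|g(\chi)-W(\chi)|\le x^{-\delta_0}|g(\chi)|$ for every $d\in\G$.
\end{lemma}

\begin{proof}
Put $w=10^{-3}$. Then
\begin{equation}\label{geom}
\frac13\sum_{j\ge1}2^{-j}(e^{2wj}-1)=\frac{2(e^{2w}-1)}{3(2-e^{2w})}<1.34w,
\qquad\text{while}\quad 2w\ell_0=1.36\,w\kappa_*N .
\end{equation}
The $g_n(X)$ are orthogonal, because each $X(p)$ is symmetric. So Rankin's trick gives
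\[
\E|g-W|^2\le e^{-2w\ell_0}M_Y(k)\prod_{p\le Y}\Big(1+(e^{2w\ell(p)}-1)\frac{(1-\pi_p)|B_p(s)|^2}{M_p(k)}\Big).
\]
The last fraction is at most $|B_p(s)|^2/m_p(k)\le|s|^2\alpha_p^2/4$, and $|s|^2\le(\kappa_*^2+\eta^2)y^2$. By \eqref{PNT} and \eqref{geom} the product is at most $\exp(1.35w\kappa_*N)$ if $\eta$ is small. Since $0.01w\kappa_*=3\delta_0$, the first assertion follows.

For the second, let $d\in\G$ and consider $g(\chi;z)=\sum_nz^{\ell(n)}g_n(\chi)$, a polynomial in $z$. By Cauchy's estimate,
\begin{equation}\label{cauchy}
|g(\chi)-W(\chi)|\ll e^{-w\ell_0}\max_{|z|=e^w}|g(\chi;z)| .
\end{equation}
Checking the three values of $\chi(p)$, we see that
\[
\frac{g(\chi;z)}{g(\chi)}=\prod_{j\ge1}\prod_{p\in\mathcal P_j}\big(1+(z^j-1)\xi_p\big),\qquad \xi_p=\tfrac12\big(1-e^{-s\alpha_p\chi(p)}\big).
\]
Put $S_j=\sum_{p\in\mathcal P_j}\xi_p$ and $S_j'=\sum_{p\in\mathcal P_j}|\xi_p|^2$. Then
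\begin{equation}\label{ratio}
\Big|\frac{g(\chi;z)}{g(\chi)}\Big|^2\le\exp\sum_{j\ge1}\Big(2\re\big((z^j-1)S_j\big)+|z^j-1|^2S_j'\Big).
\end{equation}

The key point is that $S_j$ and $S_j'$ are nearly equal. For $p\in\mathcal P_j$ write $a=k/p\ll2^{-j}$. Put $\xi_p^0=\frac12(1-e^{-a\chi(p)})$ and $q_p=\frac12(1-1/\cosh a)\le a^2/4$. If $\chi(p)=\pm1$, then
\begin{align*}
\xi_p^0&=q_p+\tfrac12(\chi(p)-\tanh a)\sinh a,\\
(\xi_p^0)^2&=q_p-\tfrac12(\chi(p)-\tanh a)(\cosh a-1)\sinh a .
\end{align*}
For the $O(N/\log N)$ primes dividing $d$, both identities hold with an error $O(a^2)$. Moreover
\[
\xi_p=\xi_p^0+\frac{it\chi(p)}{2p}+O\Big(\frac{Ty}{p^2}\Big),\qquad |\xi_p|^2=(\xi_p^0)^2+O\Big(\frac{Ty}{p^2}\Big).
\]
By \eqref{G}, the partial sums of $\chi(p)-\tanh a$ over $\mathcal P_j$ are $O(\varepsilon2^{9j/10}N)$. The weights $\sinh a$, $(\cosh a-1)\sinh a$ and $y/p$ are monotone in $p$ and $O(2^{-j})$. Partial summation therefore gives $\sum_{p\in\mathcal P_j}\chi(p)/p\ll2^{-j/10}N/y$, and then
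\[
S_j,\ S_j'=Q_j+O\big((\varepsilon+\eta)2^{-j/10}N\big),\qquad\text{where }Q_j=\sum_{p\in\mathcal P_j}q_p .
\]
Now $2\re(z^j-1)+|z^j-1|^2=|z|^{2j}-1$, and $e^{2w}<2^{1/10}$. So for $|z|=e^w$ the exponent in \eqref{ratio} is
\[
\sum_{j\ge1}Q_j(e^{2wj}-1)+O((\varepsilon+\eta)N).
\]
By \eqref{PNT} and \eqref{geom} this is at most $1.35w\kappa_*N$ when $\varepsilon$ and $\eta$ are small. Inserting this in \eqref{cauchy} completes the proof.
\end{proof}

Outside $\G$ we have no useful bound for $g$, but we can control $W$ on average.

\begin{lemma}\label{outside}
There is $\delta>0$, depending on $\varepsilon$, such that $\E_\F\big(\mathbf 1_{d\notin\G}|W(\chi)|^2\big)\le x^{-\delta}M_Y(k)$. In particular $\Pb_\F(d\notin\G(0,\varepsilon))\le x^{-\delta}$.
\end{lemma}

\begin{proof}
For an integer $v\le Y$ put $V=1+v/y$ and
\[
Z=\frac1{\varepsilon NV^{9/10}}\sum_{p\le v}\Big(\chi(p)-\tanh\frac kp\Big),\qquad h=\Big\lceil\frac{\delta_1N}{\log2V}\Big\rceil ,
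\]
where $\delta_1>0$ is small in terms of $\varepsilon$ and $\delta_0$. Since $\|Z\|\ll V^{1/10}/\varepsilon$, we may ensure that $\|Z^{2h}\|\le x^{\delta_0}$ for all $v$.

Under $\Pb_k$ the sum defining $Z(X)$ has $O(NV)$ bounded independent terms. By Lemma \ref{tilt}(i) its mean is $O(\log N)$. Hoeffding's inequality then shows that its $L^{2h}$ norm is $O((hNV)^{1/2})$. Hence, for an absolute constant $C$ and small $\delta_1$,
\[
\E_kZ^{2h}\le\big(C\delta_1\varepsilon^{-2}V^{-4/5}\big)^h\le(2V)^{-4h/5}\le x^{-4\delta_1/5}.
\]
Now $|W|^2\le2|g|^2+2|g-W|^2$ and $\E(|g|^2Z^{2h})=M_Y(k)\E_kZ^{2h}$. So Lemma \ref{approx} gives
\[
\E\big(|W|^2Z^{2h}\big)\le2\big(x^{-4\delta_1/5}+x^{-\delta_0}\big)M_Y(k).
\]
By Lemmas \ref{char} and \ref{norm}, replacing $\E$ by $\E_\F$ changes the left side by at most $x^{-0.005b+\delta_0+o(1)}M_Y(k)$. If $d\notin\G$ then $|Z|>1$ for some $v$, so summing over $v\le Y$ proves the first assertion. The second is the case $s=0$, in which $W=1$.
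\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $\delta\le\delta_0$. Lemmas \ref{char}, \ref{norm} and \ref{approx} give
\[
\E_\F W^2=M_Y(s)+O(x^{-\delta}M_Y(k)),\qquad \E_\F|W|^2\ll M_Y(k).
\]
On $\G$ we have $e^{sU_Y}=g^2=W^2(1+O(x^{-\delta}))$. By \eqref{short}, then, $e^{sU}=W^2(1+O(N^{-10}))$ on $\G$. We sum over $\G$, restore the other $d$ by Lemma \ref{outside}, and use \eqref{MY}. This gives
\begin{equation}\label{moments}
\E_\F\big(\mathbf 1_{d\in\G}\,e^{sU(\chi)}\big)=M(s)+O(N^{-10}M(k)),
\end{equation}
which is the theorem.
\end{proof}

\section{Upper bounds for the tails: Proof of Theorem \ref{T4}}

Fix $\kappa>0$ and suppose that $k=(\kappa+o(1))y$. Fix $0<\vartheta\le\frac18$. Let $\A$ be any set of $d\in\F\setminus\mathcal E_\vartheta$ for which $U(\chi)>u_k$. Let $\rho$ be the reciprocal of an integer exceeding $2R_\vartheta$. Implied constants in this section may depend on $\kappa$ and $\vartheta$, but not on $\rho$ or $\lambda$.

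By \eqref{short} and \eqref{uk1}, each $d\in\A$ satisfies
\[
\sum_{p\le Y}\Big(\alpha_p\Big(\chi(p)-\tanh\frac kp\Big)+\sigma\beta_p(\chi(p)^2-1)\Big)\ge-o\Big(\frac Ny\Big).
\]
Each term is largest when $\chi(p)=1$, and so is at most $\alpha_p(1-\tanh(k/p))\ll1/k$. Thus the primes $p\le\rho y$ contribute at most $O(\rho N/y)$. By Lemma \ref{far} and partial summation, the primes $p>y/\rho$ contribute $O(\rho^\vartheta N/y)$. Hence
\begin{equation}\label{half}
\frac1N\sum_{\rho y<p\le y/\rho}\frac yp\Big(\chi(p)-\tanh\frac kp\Big)\ge-O(\rho^\vartheta).
\end{equation}

Divide $(\rho,1/\rho]$ into intervals $J_i$ of length $\Delta=\rho^2$. The vector of sums of $\chi$ over the blocks $\mathcal B_i$ takes $x^{o(1)}$ values, and we keep only those $d\in\A$ giving the most frequent one. To bound $\limsup N^{-1}\log\Pb_\F(\A)$ we may pass to a subsequence of $x$ along which the block means converge, to $t_i$ say. Define the step function $t(u)=(1-\rho)t_i$ for $u\in J_i$. The total variation of $1/u$ on $(\rho,1/\rho]$ is below $1/\rho$, so \eqref{half} and the prime number theorem give
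\begin{equation}\label{half2}
\int_\rho^{1/\rho}\Big(t(u)-\tanh\frac\kappa u\Big)\frac{du}u\ge-O(\rho^\vartheta).
\end{equation}
By Lemma \ref{kraw},
\begin{equation}\label{PA}
\Pb_\F(\A)\le x^{-E+o(1)},\qquad E=\inf_{0<\lambda<1}\Big(\lambda b+\int_\rho^{1/\rho}K_\lambda^*(t(u))\,du\Big).
\end{equation}
For any function $a(u)$ we have $K_\lambda^*(t(u))\ge a(u)t(u)-K_\lambda(a(u))$. Take $a(u)=\kappa_\lambda/u$, and use \eqref{half2} and \eqref{legendre}. This gives
\begin{equation}\label{dual}
\int_\rho^{1/\rho}K_\lambda^*(t(u))\,du\ge\int_\rho^{1/\rho}\big(a(u)t(u)-K_\lambda(a(u))\big)du\ge\kappa e^{-D(\lambda)}-O(\rho^\vartheta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{ktau}, each tail event is $U>u_k$ with $k=(\kappa+o(1))y$ and $\kappa=e^{c-C_1}$. Combine \eqref{PA} and \eqref{dual} with the bound $D(\lambda)\le2\lambda/(1-\lambda)$, and let $\rho\to0$. We find that
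\[
\Pb_\F(U>u_k)\le x^{-E(c)+o(1)}+x^{-b(1-3\vartheta)}.
\]
Since $E(c)\le b$ and $\vartheta$ is arbitrarily small, the theorem follows.
\end{proof}

When $\kappa\le\kappa_*$, a small perturbation of $a(u)$ shows that the discriminants outside $\G$ form a negligible part of the tail.

\begin{proposition}\label{atypical}
For each sufficiently small $\varepsilon>0$ there is $\delta>0$ such that, for large $x$ and all $0\le k\le\kappa_*y$,
\[
\Pb_\F\big(U(\chi)>u_k,\ d\notin\G(k,\varepsilon)\big)\le x^{-k/y-\delta}.
\]
\end{proposition}

\begin{proof}
By compactness it suffices to consider a sequence of $x$, $\F$ and $k$ with $k/y\to\kappa\in[0,\kappa_*]$. We must show that along it the probability is at most $x^{-\kappa-\delta+o(1)}$ for some $\delta>0$. Since $\tanh a\le a^{1/2}$, we have
\begin{equation}\label{tanhsum}
\sum_{p\le v}\tanh\frac kp\ll\Big(\frac ky\Big)^{1/2}\Big(1+\frac vy\Big)^{1/2}N .
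\end{equation}
If $\kappa=0$ this shows that $\G(0,\varepsilon/2)\subset\G(k,\varepsilon)$ for large $x$, and Lemma \ref{outside} gives what we need.

Let $\kappa>0$, and take $\vartheta=\frac18$. The set $\mathcal E_{1/8}$ has proportion at most $x^{-5b/8}$, which is acceptable as $\frac58>0.54$. Let $\A$ consist of the remaining $d$ in our event, and carry out the construction above. For $d\in\A$ the inequality \eqref{G} fails at some $v$. By Lemma \ref{far} and \eqref{tanhsum} we must have $v\le Ry$, for a constant $R$ that does not depend on $\rho$. So if $\rho$ is small, there are $V\in[\rho,R]$ and a sign such that
\[
\pm\int_\rho^V\Big(t(u)-\tanh\frac\kappa u\Big)du\ge\frac\varepsilon2 .
\]
As $\lambda\to0$ we have $\kappa_\lambda\to\kappa$, and $K_\lambda'\to\tanh$ uniformly on $\mathbb R$ by \eqref{Kprime}. Hence there is $\lambda_1>0$, independent of $\rho$, such that
\[
\Big|K_\lambda'\Big(\frac{\kappa_\lambda}u+w\Big)-\tanh\frac\kappa u\Big|\le\frac\varepsilon{4R}
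\qquad\text{for all }u>0,\ \lambda\le\lambda_1,\ |w|\le\lambda_1 .
\]
For $\lambda\le\lambda_1$, replace $a(u)$ by $\kappa_\lambda/u\pm\lambda_1$ on $(\rho,V]$. By the mean value theorem this increases the middle integral in \eqref{dual} by at least $\lambda_1\varepsilon/4$.

For every $\lambda$, Lemma \ref{D} gives
\[
\lambda b+\kappa e^{-D(\lambda)}\ge\kappa+\lambda(b-1.85\kappa)\ge\kappa+\lambda b/1000 .
\]
So in \eqref{PA} we have
\[
E\ge\kappa+\lambda_1\min(\varepsilon/4,\,b/1000)-O(\rho^{1/8}),
\]
which exceeds $\kappa$ once $\rho$ is small enough.
\end{proof}

\section{Counting the extreme values: Proof of Theorems \ref{T1} and \ref{T2}}

We use Esseen's inequality \cite[Chapter V]{Pe}. If $F_1,F_2$ are distribution functions with characteristic functions $\phi_1,\phi_2$, and $F_2$ has a bounded density $f$, then for $T>0$
\[
\sup|F_1-F_2|\ll\int_{-T}^T\frac{|\phi_1(t)-\phi_2(t)|}{|t|}\,dt+\frac{\sup f}T .
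\]

Fix $\varepsilon$ and $\eta$ as in Theorem \ref{T3} and Proposition \ref{atypical}, and put $T=\eta y$. For $0\le k\le\kappa_*y$, give each $d\in\G=\G(k,\varepsilon)$ a probability proportional to $e^{kU(\chi)}$. Let $F_1$ be the resulting distribution function of $U(\chi)-u_k$, and let $F_2$ be that of $U(X)-u_k$ under $\Pb_k$. By \eqref{moments}, $\phi_1(t)-\phi_2(t)\ll N^{-10}$ for $|t|\le T$. Both laws have first absolute moment $O(\log N)$, by \eqref{short} and Lemma \ref{tilt}. So also $\phi_1(t)-\phi_2(t)\ll|t|\log N$. Therefore
\begin{equation}\label{ess}
\sup|F_1-F_2|\ll N^{-9}+y^{-1}\sup f_k .
\end{equation}

Let $\tau_0$ be a large constant, and suppose first that $\tau\le\tau_0$. Take $k=0$. By \eqref{ess} and Lemma \ref{outside}, the probabilities of \eqref{event} in $\F$ and in the model differ by $O(1/y)$. The model probability is $\gg1$, so Theorem \ref{T2} holds in this range.

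Now let $\tau_0<\tau\le\log_2x+\log_3x+\log b+\frac15$, and choose $k$ so that \eqref{event} reads $U>u_k$. Since $e^{1/5-C_1}<0.539$, \eqref{ktau} shows that $k\asymp e^\tau$ and $k\le\kappa_*y$. By Lemma \ref{tilt}(iv) we have $\Pb(U(X)>u_k)\ge x^{-k/y-o(1)}$, uniformly in this range. So Proposition \ref{atypical} gives
\begin{equation}\label{rest}
\Pb_\F(U>u_k,\ d\notin\G)\le x^{-\delta/2}\,\Pb(U(X)>u_k).
\end{equation}
On the other hand, \eqref{moments} with $s=k$ gives
\begin{equation}\label{main}
\Pb_\F(U>u_k,\ d\in\G)=(1+O(N^{-10}))M(k)e^{-ku_k}\int_{(0,\infty)}e^{-kw}\,dF_1(w).
\end{equation}
By \eqref{ess} and Lemma \ref{tilt}(iii), $\sup|F_1-F_2|\ll1/(yv_k)$. Integration by parts shows that replacing $F_1$ by $F_2$ alters the integral in \eqref{main} by $O(1/(yv_k))$. The new integral is the one in \eqref{untilt}, and has order $1/(kv_k)$. Together with \eqref{rest} this yields
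\[
\Pb_\F(U>u_k)=\Pb(U(X)>u_k)\big(1+O(k/y)\big),
\]
which is the first estimate of Theorem \ref{T2}.

As $k\ll y$, this contains the upper bound in the second estimate. It also contains the lower bound when $k\le c_0y$, for a small constant $c_0>0$. Suppose then that $c_0y<k\le\kappa_*y$, and let $C$ be a large constant. Since $C/y=o(v_k)$, Lemma \ref{tilt}(iii) shows that $F_2(C/y)-F_2(0)\ge C/(3yv_k)$. If $C$ is large enough, it follows that $F_1(C/y)-F_1(0)\ge1/(yv_k)$. Hence
\[
\int_{(0,\infty)}e^{-kw}\,dF_1(w)\ge\frac{e^{-Ck/y}}{yv_k}\gg\frac1{kv_k}.
\]
By \eqref{main} and Lemma \ref{tilt}(iv), $\Pb_\F(U>u_k)\gg\Pb(U(X)>u_k)$. Taking $\sigma=1$ and $\sigma=-1$ in turn, we obtain Theorem \ref{T2}, and with it Theorem \ref{T1}. \qed

\end{document}
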